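\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[a4paper,left=24mm,top=29mm,right=24mm,bottom=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[An elementary proof of the absence of quasi-correlations]{A short elementary proof of the absence of spectral quasi-correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sartori proved that, for almost all sums of two squares $n$, a non-zero sum of $l$ lattice points on the circle of radius $\sqrt n$ has length greater than $\sqrt n/(\log n)^{c(l)}$, with an explicit $c(l)$. We give a short elementary proof with the same exponents. It needs neither the equidistribution of Gaussian primes nor the Erd\H{o}s--Kac Theorem, and it treats square-free and non-square-free integers together. We then use the same method to lower the exponent to $\frac l2\log 2+\epsilon$.
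\end{abstract}
\maketitle

\section{Introduction}
\subsection{Arithmetic Random Waves and quasi-correlations}
Let $S$ be the set of positive integers which are sums of two squares. For $n\in S$, the $N(n)$ lattice points on the circle $|\xi|^2=n$ are the frequencies of the Laplace eigenfunctions on $\mathbb{R}^2/\mathbb{Z}^2$ with eigenvalue $4\pi^2n$. A Gaussian random element of this eigenspace is called an Arithmetic Random Wave. The variance of its total nodal length is governed by the vanishing sums of frequencies \cite{KKW}. In a shrinking ball, as Benatar, Marinucci and Wigman found \cite{BMW}, one must also control the sums which are small but do not vanish. These are the \textit{spectral quasi-correlations}
\[
\mathcal{Q}(l,n,K):=\{(\xi_1,\dots,\xi_l)\in(\mathbb{Z}^2)^l:\ |\xi_1|^2=\dots=|\xi_l|^2=n,\ \ 0<|\xi_1+\dots+\xi_l|\leq K\}.
\]

\subsection{Statements of main results}
Our purpose is to give a simple proof of the main theorem of Sartori \cite[Theorem 1.1]{S}.

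\begin{thm}[Sartori]\label{main}
Let $l\geq2$ be an integer and $\epsilon>0$. Put $c(1)=0$ and
\begin{equation}\label{recursion}
c(j)=\tfrac j2\log2+c(\lfloor j/2\rfloor)+\epsilon\qquad(j\geq2),
\end{equation}
so that $c(2)=\log2+\epsilon$ and $c(3)=\frac32\log2+\epsilon$. Almost all $n\in S$ satisfy
\[
\mathcal{Q}\big(l,n,n^{1/2}/(\log n)^{c(l)}\big)=\emptyset.
\]
\end{thm}

In \cite{S} this theorem is combined with the Kac--Rice computations of \cite{BMW} to study the nodal length down to a logarithmic power above the Planck scale. We do not revisit that application.

The proof of Theorem \ref{main} occupies sections \ref{background} and \ref{proof main}. With one more averaging step, carried out in section \ref{proof strong}, the method gives a stronger result.

\begin{thm}\label{strong}
Let $l\geq2$ be an integer and $\epsilon>0$. Almost all $n\in S$ satisfy
\[
\#\mathcal{Q}(l,n,\alpha n^{1/2})<\alpha(\log n)^{\frac l2\log2+\epsilon}\qquad\text{for every }\alpha>0.
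\]
In particular, Theorem \ref{main} holds with $\frac l2\log2+\epsilon$ in place of $c(l)$.
\end{thm}

This lowers the exponent for every $l\geq4$, by a factor tending to $2$ as $l\to\infty$. Since typically $N(n)=(\log n)^{\frac12\log2+o(1)}$, the bound has essentially the shape $\alpha N^l$ suggested by the random model in \cite[Theorem 1.2]{S}. We do not claim that it is optimal.

\subsection{The method}
We multiply together the prime factors of $n$ in increasing order, and stop at the first prime $p$ which creates a small sum of \textit{any} length up to $l$. The Gaussian prime above $p$ must then lie in one of a few narrow sectors determined by $n/p$, and we count the pairs $(n/p,p)$.

Two ideas are taken from \cite{S}. The first is to isolate the largest prime of a minimal counterexample, which Sartori adapted from Bombieri and Bourgain \cite[Theorem 14]{BB}. The second is that this prime splits a sum in two parts, one of at most half the length; this is the source of \eqref{recursion}. The simplifications are as follows.
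\begin{enumerate}
\item The proof in \cite{S} uses Kubilius' prime number theorem for sectors \cite{K}, which rests on zero-free regions for Hecke $L$-functions. An upper bound suffices, and it may lose the logarithm of the angle. Chebyshev's method gives such a bound in a few lines (Lemma \ref{sector}).
\item We count at the scale of $p$, whatever its size. Thus we need no information on the size of the $k$-th prime factor of $n$, and one application of Markov's inequality (Lemma \ref{few}) replaces the Erd\H{o}s--Kac Theorem.
\item All lengths are handled at once. There is no induction on $l$, with a new exceptional set at each stage, and no decomposition according to the number of prime factors.
\item We never require $p$ to be coprime to $n/p$, so repeated prime factors need no separate argument.
\end{enumerate}

\subsection{Related work}
Close pairs of lattice points on generic circles were studied by Bourgain and Rudnick \cite{BR} and by Granville and Wigman \cite{GW}. For general $l$, the threshold $K=n^{1/2-\epsilon}$ was obtained in \cite{BMW}. We know of no earlier proof of Theorem \ref{main} other than the one in \cite{S}. For the fine angular distribution of the lattice points see Erd\H{o}s and Hall \cite{EH} and Kurlberg and Lester \cite{KL}, and for recent progress on vanishing sums see Xie and Zhang \cite{XZ}.

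The tools of section \ref{background} are classical. Lemma \ref{few} is a standard bound of Hardy--Ramanujan type, as in \cite[Chapter 0]{HT}. Lemma \ref{sector} is a weak Brun--Titchmarsh inequality, obtained by transferring Chebyshev's factorisation of $x!$ to a sector. Revealing the prime factors of an integer in increasing order is a familiar device in the study of divisors, see \cite{MT,HT}.

\subsection{Notation}
We identify $\mathbb{Z}^2$ with $\mathbb{Z}[i]$. A prime $p\equiv1\pmod4$ is called \textit{split}, and $p\sim P$ means that $p$ is a split prime in $(P/2,P]$. Let $S'$ be the set of products of split primes, including $1$, and let $n'$ be the largest divisor of $n$ lying in $S'$. We write $\Omega(n)$ for the number of prime factors of $n$, and $\Omega(n,P)$ for the number of its split prime factors up to $P$, both with multiplicity. A property holds for \textit{almost all} $n\in S$ if the exceptions have relative density zero in $S$. Implied constants may depend on the fixed parameters $l,\epsilon,z,\gamma$.

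\section{Number theoretic background}\label{background}
\subsection{Lattice points on circles}
For $n\in S$ let $U_n=\{\xi/\sqrt n:\xi\in\mathbb{Z}[i],\ |\xi|^2=n\}$. For each split $p$ fix a Gaussian prime $\sqrt p\,e^{i\theta_p}$. By unique factorisation in $\mathbb{Z}[i]$, the set $U_n$ is a rotation of $U_{n'}$. Moreover, if $m=p_1\cdots p_r\in S'$, with repetitions allowed, then $U_m$ consists of the points
\begin{equation}\label{points}
i^{\nu}e^{i(\pm\theta_{p_1}\pm\dots\pm\theta_{p_r})},\qquad\nu\in\{0,1,2,3\}.
\end{equation}
Hence, for every $m\in S'$ and every split $p$, whether or not $p$ divides $m$,
\begin{equation}\label{step}
U_{mp}=e^{i\theta_p}U_m\cup e^{-i\theta_p}U_m,\qquad\qquad\#U_m\leq4\cdot2^{\Omega(m)}.
\end{equation}

\subsection{Three classical estimates}
We quote only the following facts, valid for $x\geq2$. The first is the order of magnitude in Landau's Theorem \cite{L}:
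\begin{equation}\label{landau}
\#\{n\in S:n\leq x\}\asymp x/\sqrt{\log x}.
\end{equation}
The second is Mertens' Theorem modulo $4$, see \cite[Corollary 4.12]{MV}: for $a\in\{1,3\}$,
\begin{equation}\label{mertens}
\sum_{\substack{p\leq x\\p\equiv a\ (4)}}\frac{\log p}{p}=\frac12\log x+O(1),\qquad\sum_{\substack{p\leq x\\p\equiv a\ (4)}}\frac1p=\frac12\log\log x+O(1).
\end{equation}
In particular, there are $O(P/\log P)$ primes $p\sim P$. The third is the elementary upper bound for multiplicative functions, see \cite[Theorem 2.14 and Corollary 2.15]{MV}: if $1<z<2$ and $f$ is multiplicative with $0\leq f(p^\nu)\leq z^\nu$ at all prime powers, then
\begin{equation}\label{mean}
\sum_{k\leq x}f(k)\ll_z\frac{x}{\log x}\exp\Big(\sum_{p\leq x}\frac{f(p)}p\Big).
\end{equation}

\subsection{Prime factors and primes in sectors}
\begin{lem}\label{few}
Let $1<z<2$ and $\kappa=\frac12(z\log z-z+1)>0$. For $x\geq2$ and $P\geq3$,
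\[
\#\Big\{k\in S:\ k\leq x,\ \ \Omega(k,P)>\frac z2\log\log P\Big\}\ll\frac{x}{(\log P)^{\kappa}\sqrt{\log x}}.
\]
\end{lem}
\begin{proof}
The function $f(k)=\mathbf{1}_S(k)z^{\Omega(k,P)}$ is multiplicative, and \eqref{mean} and \eqref{mertens} give
\[
\sum_{k\leq x}f(k)\ll\frac{x}{\sqrt{\log x}}(\log P)^{(z-1)/2}.
\]
Each $k$ that we are counting has $f(k)>(\log P)^{(z\log z)/2}$.
\end{proof}

\begin{lem}\label{sector}
Uniformly for $P\geq3$, $\phi\in\mathbb{R}$ and $P^{-1/4}\leq\delta\leq1$,
\[
\#\{p\sim P:\ |\sin(2\theta_p+\phi)|\leq\delta\}\ll\delta\log(2/\delta)\frac{P}{\log P}.
\]
\end{lem}
\begin{proof}
We may assume $\delta\leq1/2$. The Gaussian primes $\sqrt p\,e^{i\theta_p}$ in question lie in four sectors with vertex $0$, radius $\sqrt P$ and angle $2\delta$. Let $R$ be one of them, and let $M$ be the number of Gaussian primes in $R$ of norm greater than $P/2$.

Let $w\in\mathbb{Z}[i]$ with $1\leq|w|\leq\sqrt P$. Counting the lattice points of the sector $w^{-1}R$ by area and perimeter, we see that $R$ contains $\delta P/|w|^2+O(\sqrt P/|w|)$ non-zero multiples of $w$. Let $\Pi$ be the product of all non-zero Gaussian integers in $R$. The case $w=1$ gives
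\[
\log|\Pi|^2\leq\big(\delta P+O(\sqrt P)\big)\log P=\delta P\log P+O(\delta P).
\]
Now let $\varpi$ run over the Gaussian primes, up to units, of norm at most $\delta^2P$. None of them divides any of our $M$ primes. Hence, by unique factorisation,
\begin{align*}
\log|\Pi|^2&\geq M\log(P/2)+\sum_{\varpi}\Big(\frac{\delta P}{|\varpi|^2}+O\Big(\frac{\sqrt P}{|\varpi|}\Big)\Big)\log|\varpi|^2\\
&=M\log(P/2)+\delta P\log(\delta^2P)+O(\delta P).
\end{align*}
Here we used $\sum_{|\varpi|^2\leq x}|\varpi|^{-2}\log|\varpi|^2=\log x+O(1)$, which follows from \eqref{mertens}, and its consequence by partial summation, $\sum_{|\varpi|^2\leq x}|\varpi|^{-1}\log|\varpi|^2\ll\sqrt x$. Comparing the two bounds gives $M\log(P/2)\leq2\delta P\log(1/\delta)+O(\delta P)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof main}
\subsection{Adding one prime at a time}
We first show that a property which is rarely destroyed by one more prime factor holds for almost all $n\in S$.

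\begin{prop}\label{induction}
Fix $1<z<2$ and $\gamma>0$. For each large $X$ let $G_X\subset S'$, and suppose that:
\begin{enumerate}
\item[(i)] each fixed $m\in S'$ lies in $G_X$ for all sufficiently large $X$;
\item[(ii)] uniformly for $3\leq P\leq X$ and $m\in G_X$ with $\Omega(m)\leq\frac z2\log\log P$,
\[
\#\{p\sim P:\ mp\notin G_X\}\ll P/(\log P)^{1+\gamma}.
\]
\end{enumerate}
Then $n'\in G_X$ for all but $o(X/\sqrt{\log X})$ integers $n\in S$ up to $X$.
\end{prop}
\begin{proof}
Fix a large $y$, and let $X$ be large in terms of $y$. Suppose that $n\in S$, $n\leq X$ and $n'\notin G_X$, and write $n'=p_1\cdots p_r$ with $p_1\leq\dots\leq p_r$. As $1\in G_X$, there is a first $t$ such that
\[
m:=p_1\cdots p_{t-1}\in G_X\qquad\text{and}\qquad mp\notin G_X,\quad\text{where }p:=p_t.
\]

Suppose first that $p\leq y$. There are finitely many products of at most $\frac z2\log\log y$ split primes up to $y$, and by (i) they all lie in $G_X$. So $\Omega(n,y)\geq t>\frac z2\log\log y$. By Lemma \ref{few}, the number of such $n$ is $O(X(\log y)^{-\kappa}/\sqrt{\log X})$.

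Otherwise $p\sim P$ for some $P=X/2^h>y$, with $h\geq0$ an integer, and $n=kp$ with $k\in S$ and $k\leq2X/P$. For each $P$ we count the pairs $(k,p)$.
\begin{itemize}
\item If $\Omega(k,P)>\frac z2\log\log P$, we count the $k$ by Lemma \ref{few} and allow all $O(P/\log P)$ primes $p\sim P$.
\item If $\Omega(k,P)\leq\frac z2\log\log P$, we count the $k$ by \eqref{landau}. The integer $m$ is the product of the $t-1$ smallest prime factors of $k'$, and $t-1=\Omega(m)\leq\Omega(k,P)$. So each $k$ leaves $O(\log\log P)$ choices for $m$, and by (ii) each of these leaves $O(P/(\log P)^{1+\gamma})$ choices for $p$.
\end{itemize}
With $\beta=\min(\kappa,\gamma/2)$, the total number of pairs is therefore
\[
\ll\sum_{P=X/2^h>y}\frac{X}{(\log P)^{1+\beta}\sqrt{\log(2X/P)}}\ll\frac{X}{\sqrt{\log X}}\Big(\frac1{(\log y)^{\beta}}+\frac1{(\log X)^{\beta}}\Big).
\]
The first term on the right accounts for $P\leq\sqrt X$. The second accounts for $P>\sqrt X$, where we use $\sum_{0\leq h\leq\log X}(h+1)^{-1/2}\ll\sqrt{\log X}$. The implied constants do not depend on $y$, so we conclude by letting $X\to\infty$ and then $y\to\infty$.
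\end{proof}

\subsection{Concluding the proof of Theorem \ref{main}}
We may assume $\epsilon<1$. From now on we take $z=1+\epsilon/l$, so that for $1\leq j\leq l$ and $P\geq 3$,
\begin{equation}\label{choices}
\Omega(m)\leq\tfrac z2\log\log P\quad\Longrightarrow\quad2^{j\Omega(m)}\leq(\log P)^{\frac j2\log2+\frac\epsilon2}.
\end{equation}
We will also use the inequality
\begin{equation}\label{sine}
|e^{i\theta}a+e^{-i\theta}b|\geq\max(|a|,|b|)\,|\sin(2\theta+\arg(a/b))|\qquad(a,b\in\mathbb{C}\setminus\{0\},\ \theta\in\mathbb{R}),
\end{equation}
which follows by rotating either summand onto the real axis and taking imaginary parts.

\begin{proof}[Proof of Theorem \ref{main}]
Let $L=\frac12\log X$. Let $G_X$ be the set of $m\in S'$ such that, for every $1\leq j\leq l$, every non-zero sum of $j$ points of $U_m$ (repetitions allowed) has modulus at least $L^{-c(j)}$. If $n\in S$, $\sqrt X<n\leq X$ and $n'\in G_X$, then $\log n>L$, so $n$ satisfies the conclusion of the theorem. In view of \eqref{landau}, it suffices to check the hypotheses of Proposition \ref{induction}.

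The condition for $j=1$ always holds. For $j\geq2$ we have $L^{-c(j)}\to0$, and a fixed $m$ has only finitely many sums of length $j$. This proves (i).

Let $m$ and $P$ be as in (ii). We may assume that $P$ is large, since (ii) is trivial for bounded $P$. If $p\sim P$ and $mp\notin G_X$, then by \eqref{step} there is $2\leq j\leq l$ with
\[
0<|e^{i\theta_p}a+e^{-i\theta_p}b|<L^{-c(j)},
\]
where $a$ and $b$ are (possibly empty) sums of points of $U_m$ with $j$ terms in total. By \eqref{recursion} and induction, $c$ is increasing. Since $m\in G_X$, it follows that neither $a$ nor $b$ is zero. One of them has at most $\lfloor j/2\rfloor$ terms, so $\max(|a|,|b|)\geq L^{-c(\lfloor j/2\rfloor)}$. Now \eqref{sine} and \eqref{recursion} give
\[
|\sin(2\theta_p+\arg(a/b))|\leq L^{-\frac j2\log2-\epsilon}\leq\big(\tfrac12\log P\big)^{-\frac j2\log2-\epsilon}.
\]
For each $j$, by \eqref{step} and \eqref{choices}, there are $O((\log P)^{\frac j2\log2+\frac\epsilon2})$ possible pairs $(a,b)$. Applying Lemma \ref{sector} to each pair, we obtain
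\[
\#\{p\sim P:\ mp\notin G_X\}\ll\frac{\log\log P}{(\log P)^{\epsilon/2}}\cdot\frac{P}{\log P}.
\]
This is (ii) with $\gamma=\epsilon/3$, and the theorem is proved.
\end{proof}

\section{Proof of Theorem \ref{strong}}\label{proof strong}
We apply Proposition \ref{induction} again, this time following a negative moment of the sums rather than their minimum. As before, we may assume $\epsilon<1$, and $z=1+\epsilon/l$.

For $m\in S'$, pick a random point of $U_m$ by choosing $\nu$ and the signs in \eqref{points} uniformly and independently. Let $u_1,u_2,\dots$ be independent copies of this point. With the convention $|0|^{-1}=0$, put
\[
A_j(m)=\mathbb{E}\big[|u_1+\dots+u_j|^{-1}\big].
\]

\begin{lem}\label{moment}
Let $T=(\log X)^{\epsilon/(3l)}$. The sets
\[
G_X=\{m\in S':\ A_j(m)\leq T^j\text{ for all }1\leq j\leq l\}
\]
satisfy the hypotheses of Proposition \ref{induction} with $\gamma=\epsilon/(4l)$.
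\end{lem}
\begin{proof}
Hypothesis (i) holds because $T\to\infty$. Let $m$ and $P$ be as in (ii), with $P$ large and $T\geq8$. Since $A_1=1$ identically, it is enough to fix $2\leq j\leq l$ and count the $p\sim P$ with $A_j(mp)>T^j$.

Let $H$ be a uniformly random subset of $\{1,\dots,j\}$, independent of the points $u_h\in U_m$, and put $a=\sum_{h\in H}u_h$ and $b=\sum_{h\notin H}u_h$. The law of $(a,b)$ does not depend on $p$, and
\[
A_j(mp)=\mathbb{E}\big[|e^{i\theta_p}a+e^{-i\theta_p}b|^{-1}\big].
\]
The empty and the full set $H$ together contribute $2^{1-j}A_j(m)\leq T^j/2$. Conditionally on any other $H$, both $|a|^{-1}$ and $|b|^{-1}$ have mean at most $T^{j-1}$. So the remaining outcomes with $ab=0$ contribute at most $2T^{j-1}\leq T^j/4$. By \eqref{sine},
\begin{equation}\label{recurrence}
A_j(mp)\leq\tfrac34T^j+B(p),\qquad B(p):=\mathbb{E}\Big[\frac{\mathbf{1}_{ab\neq0}}{|a|\,|\sin(2\theta_p+\arg(a/b))|}\Big],
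\end{equation}
provided that none of these sines vanishes.

Discard the primes $p\sim P$ for which one of the sines has modulus at most $\delta_0=(\log P)^{-l-1}$. As $\#U_m\leq4\log P$, the pair $(a,b)$ takes $O((\log P)^l)$ values. Thus Lemma \ref{sector} shows that we have discarded $O(P\log\log P/(\log P)^2)$ primes. For any $\phi$, the same lemma, applied with $\delta=1,\frac12,\frac14,\dots$ down to $\delta_0$, gives
\[
\sum_{\substack{p\sim P\\|\sin(2\theta_p+\phi)|>\delta_0}}\frac1{|\sin(2\theta_p+\phi)|}\ll(\log\log P)^2\frac{P}{\log P}.
\]
Since $\mathbb{E}[\mathbf{1}_{ab\neq0}|a|^{-1}]\leq T^{j-1}$, the sum of $B(p)$ over the remaining primes is
\[
\ll T^{j-1}(\log\log P)^2\frac{P}{\log P}.
\]
By \eqref{recurrence}, each remaining prime with $A_j(mp)>T^j$ has $B(p)>T^j/4$. So there are $O(P(\log\log P)^2/(T\log P))$ of them. As $T\geq(\log P)^{\epsilon/(3l)}$, this proves (ii).
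\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
We use Lemma \ref{moment}, Proposition \ref{induction}, and Lemma \ref{few} with $x=P=X$. They show that all but $o(X/\sqrt{\log X})$ integers $n\in S$ up to $X$ satisfy
\[
n>\sqrt X,\qquad A_l(n')\leq(\log X)^{\epsilon/3},\qquad\Omega(n')\leq\tfrac z2\log\log X.
\]
Each $l$-tuple of points of $U_{n'}$ has probability at least $4^{-l}2^{-l\Omega(n')}$. For such $n$ and every $\alpha>0$, Markov's inequality and \eqref{choices} therefore give
\[
\#\mathcal{Q}(l,n,\alpha n^{1/2})\leq4^l2^{l\Omega(n')}\,\alpha A_l(n')\leq4^l\alpha(\log X)^{\frac l2\log2+\frac56\epsilon}.
\]
Since $\log X<2\log n$, this is less than $\alpha(\log n)^{\frac l2\log2+\epsilon}$ once $X$ is large. The theorem follows from \eqref{landau}.
\end{proof}

\end{document}
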